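\documentclass[11pt,twoside]{amsart}

\numberwithin{equation}{section}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Claim}[Theorem]{Claim}

\DeclareMathOperator{\lt}{lt}

\begin{document}

\title{Critical ideals and shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Corrales and Valencia that describes the reduced Gr\"obner bases
of the critical ideals of the cycles.
The proof applies to any simple graph with $n$ vertices, any monomial order and any base ring:
the reduced Gr\"obner basis of the $(n-1)$-th critical ideal consists of the cofactors indexed by
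the ends of the maximal shortest paths, where length is measured by the monomial order.
We also give direct proofs of their results on minimal generators, paths and complete graphs.
\end{abstract}

\maketitle


\section{Introduction}
Let $G=(V,E)$ be a simple graph with $n$ vertices, $R$ a nonzero commutative ring with identity,
and $X=\{x_v\,|\,v\in V\}$ a set of variables.
The \emph{generalized Laplacian matrix} of $G$ has entries
\[
L(G,X)_{u,v}=\begin{cases}
x_u&\text{ if } u=v,\\
-1&\text{ if } uv\in E,\\
0&\text{ otherwise.}
\end{cases}
\]
Its minors of size $i$ generate the \emph{$i$-th critical ideal} $I_i(G,X)\subseteq R[X]$.
Corrales and Valencia introduced these ideals in~\cite{CV}.
When $R=\mathbb{Z}$, their evaluation at the vertex degrees determines the critical group of $G$.

The central result of~\cite{CV} describes the critical ideals of the cycle $C_n$.
The first $n-2$ are trivial and the last is principal, so everything depends on $I_{n-1}(C_n,X)$.
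For this ideal, \cite[Theorem 4.13]{CV} gives three minimal generators, and
\cite[Theorems 4.20 and 4.22]{CV} give a reduced Gr\"obner basis for $n$ odd and $n$ even, respectively.
The proof there develops several families of identities between minors and determinants of paths.
These are used to reduce the $S$-polynomials explicitly, which in the even case come in three types
with several exceptional subcases.
Later, in~\cite[Section 4]{trees}, the same authors found the reduced Gr\"obner basis of $I_{n-1}(T,X)$ for a tree $T$.

Our goal is to replace these computations by a single argument.
A monomial order selects one shortest path between any two vertices of a connected graph,
and the variables outside this path form the leading term of the corresponding cofactor.
Deleting an end of the path corresponds to one Laplace expansion, in which all the other cofactors are of lower order.
This is the only relation between cofactors that we need.
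It gives the reduced Gr\"obner basis of $I_{n-1}(G,X)$ for every simple graph (Theorem~\ref{main}), with no case analysis.
For the cycle it then remains only to list the maximal shortest paths, and this list is the one place where the parity of $n$ appears.

The ingredients have the following sources.
The expansion of a cofactor over paths is classical; see~\cite[Chapter 4]{godsil} and~\cite[Theorem 1]{JW}.
Deng and Kretschmer~\cite{DK} used it to find the leading terms of the cofactors of a sparse symmetric matrix
whose nonzero off-diagonal entries are also variables.
They showed that those cofactors are a Gr\"obner basis for weight orders attached to a spanning forest,
by comparing Hilbert functions through J\'ozefiak's resolution.
Together with~\cite{CV,trees}, this is the closest work that we know.
Our way of passing from relations to a Gr\"obner basis is the standard argument behind
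Buchberger's criterion~\cite[Chapter 2]{cox} and Bergman's diamond lemma~\cite{bergman}.
We include proofs of all these steps.

Section~\ref{prelim} fixes the notation.
Section~\ref{general} contains the proof of Theorem~\ref{main}.
For completeness, it also treats the results of~\cite{CV} on paths, complete graphs and the number of trivial critical ideals.
The cycle is the subject of Section~\ref{cycle}.


\section{Preliminaries}\label{prelim}
A path has no repeated vertices and may consist of a single vertex.
We do not distinguish a path from its reverse, and inclusions involving paths refer to their vertex sets.
The graph obtained by deleting the vertices of a path $P$ is denoted by $G\setminus P$.
The empty matrix has determinant $1$.

Let $q_{u,v}$ be the $(u,v)$-cofactor of $L=L(G,X)$, taken with its usual sign.
The cofactors generate $I_{n-1}(G,X)$ and satisfy $q_{u,v}=q_{v,u}$.
Neither $x_u$ nor $x_v$ occurs in $q_{u,v}$.
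The Laplace expansion ${\rm adj}(L)\,L=\det(L)\,I$ reads
\begin{equation}\label{laplace}
x_v\,q_{u,v}-\sum_{w\,:\,wv\in E}q_{u,w}=
\begin{cases}
\det L&\text{ if } u=v,\\
0&\text{ otherwise.}
\end{cases}
\end{equation}

\begin{Lemma}\label{paths}
For all $u,v\in V$ we have $q_{u,v}=\sum_P\det L(G\setminus P,X)$, where $P$ runs over the paths with ends $u$ and $v$.
\end{Lemma}
\begin{proof}
The cofactor $q_{u,v}$ is the sum of ${\rm sgn}(\sigma)\prod_{w\neq u}L_{w,\sigma(w)}$ over the permutations $\sigma$ of $V$ with $\sigma(u)=v$.
In a nonzero summand, $v,\sigma(v),\sigma^2(v),\ldots,u$ is a path $P$.
If $P$ has $r$ edges, then this cycle of $\sigma$ has sign $(-1)^r$ and contributes $r$ entries equal to $-1$, so the signs cancel.
The sum over the permutations of the other vertices is $\det L(G\setminus P,X)$.
\end{proof}

\subsection{Gr\"obner bases}
A \emph{monomial order} $\prec$ is a well-ordering of the monomials that is compatible with multiplication.
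In particular, a proper divisor of a monomial precedes it.
The order is \emph{graded} if it compares total degrees first.
We write $\lt(f)$ for the leading term of $f\neq 0$, coefficient included.

A finite subset $B$ of an ideal $I$ is a \emph{Gr\"obner basis} if the leading terms of $B$ and those of $I$ generate the same ideal.
By well-ordering, $B$ then generates $I$.
The basis is \emph{reduced} if its leading coefficients are $1$ and the leading term of one element never divides a monomial of another.


\section{The $(n-1)$-th critical ideal of a graph}\label{general}
In this section $\prec$ is an arbitrary monomial order.
We use it to compare walks: the \emph{weight} of a walk $W=(w_0,\ldots,w_r)$ is the monomial $x_W=x_{w_0}\cdots x_{w_r}$.

\begin{Lemma}\label{geodesic}
Two vertices $u,v$ in the same component of $G$ are joined by exactly one walk $P_{u,v}$ of least weight.
This walk is an induced path, and its segment between any two of its vertices $a,b$ is $P_{a,b}$.
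\end{Lemma}
\begin{proof}
A walk with a repeated vertex or a chord can be shortened, and this replaces its weight by a proper divisor.
Thus a walk of least weight is an induced path.
Its weight determines its vertex set, and hence the path.
Finally, replacing a segment by a lighter walk would lower the total weight.
\end{proof}

\begin{Definition}
The \emph{geodesics} of $G$ are the paths $P_{u,v}$ and the empty path.
A geodesic is \emph{maximal} if no other geodesic contains it.
We put $q_P=q_{u,v}$ if $P=P_{u,v}$, and $q_\emptyset=\det L$.
\end{Definition}

For any path $P$, let $m_P=\prod_{v\notin P}x_v$.
The product $m_Px_P$ does not depend on $P$ (with $x_\emptyset=1$), so a lighter path has a larger $m_P$.
Also, $\det L(G\setminus P,X)$ equals $m_P$ plus a linear combination of proper divisors of $m_P$.
Therefore Lemma~\ref{paths} gives
\begin{equation}\label{lead}
\lt(q_P)=m_P\quad\text{for every geodesic } P.
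\end{equation}

We can now prove the main result.

\begin{Theorem}\label{main}
If $G$ is a simple graph with $n\geq 2$ vertices, then
\[
B=\{q_P\,|\,P\text{ is a maximal geodesic of } G\}
\]
is a reduced Gr\"obner basis of $I_{n-1}(G,X)$ with respect to $\prec$.
\end{Theorem}
\begin{proof}
For a monomial $t$ and a geodesic $P$ with $m_P\mid t$, let
\[
[t,P]=\frac{t}{m_P}\,q_P.
\]
By~\eqref{lead}, the leading term of $[t,P]$ is $t$.
These polynomials lie in $I=I_{n-1}(G,X)$ and span it as an $R$-module.
Let $N_t$ be the $R$-span of all the $[s,Q]$ with $s\prec t$.

\begin{Claim}\label{trim}
The class of $[t,P]$ modulo $N_t$ does not depend on $P$.
\end{Claim}
\begin{proof}
Let $Z=\{v\in V\,|\,x_v\nmid t\}$, so that $m_P\mid t$ if and only if $Z\subseteq P$.
Suppose that $P=P_{u,v}$ contains $Z$ and that its end $v$ is not in $Z$.
Then $P'=P\setminus v$ is a geodesic containing $Z$, and $m_{P'}=x_vm_P$.
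Since $P$ is induced, \eqref{laplace} says, both for $u\neq v$ and for $u=v$, that
\begin{equation}\label{step}
x_v\,q_P-q_{P'}=\sum_{w}q_{u,w},
\end{equation}
where $w$ runs over the neighbors of $v$ outside $P$.
For each such $w$, the path $P_{u,w}$ followed by $v$ is a walk from $u$ to $v$ other than $P$, so it is heavier than $P$.
Cancelling $x_v$ gives $x_{P'}\prec x_{P_{u,w}}$, that is, $\lt(q_{u,w})\prec m_{P'}$.
Multiplying~\eqref{step} by $t/m_{P'}$, we obtain
\[
[t,P]-[t,P']\in N_t.
\]
Thus we may delete ends outside $Z$, one at a time, without changing the class.
If $Z=\emptyset$, we arrive at the empty path.
Otherwise we arrive at a geodesic that contains $Z$ and has its ends in $Z$.
Two such geodesics contain each other's ends, so they coincide by Lemma~\ref{geodesic}.
\end{proof}

Let $0\neq f\in I$.
Write $f$ as an $R$-linear combination of the $[s,Q]$ in such a way that the largest $s$ used, say $t$, is as small as possible.
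By Claim~\ref{trim}, $f\in c\,[t,P]+N_t$ for some $c\in R$ and some geodesic $P$, and $c\neq 0$ by the choice of $t$.
Hence $\lt(f)=ct$.
This is a multiple of $m_P$, and so of $m_Q$ for any maximal geodesic $Q\supseteq P$.
Therefore $B$ is a Gr\"obner basis.

Finally, let $P=P_{u,v}$ and $Q$ be maximal geodesics such that $m_Q$ divides a monomial of $q_P$.
Since $x_u$ and $x_v$ do not occur in $q_P$, both $u$ and $v$ lie on $Q$.
Then $P\subseteq Q$ by Lemma~\ref{geodesic}, and so $P=Q$.
Therefore $B$ is reduced.
\end{proof}

In particular, the nonzero cofactors are a Gr\"obner basis for all monomial orders at once.

\begin{Example}
In a tree $T$ every path is a geodesic, and the maximal ones join two leaves.
Thus the polynomials $\det L(T\setminus P,X)$, with $P$ a path between two distinct leaves,
are the reduced Gr\"obner basis of $I_{n-1}(T,X)$ for every monomial order.
This is the case treated in~\cite[Section 4]{trees}.
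\end{Example}

The next two subsections are not needed for the cycle.

\subsection{Trivial critical ideals}
The critical ideals form a descending chain, by Laplace expansion.
Let $\gamma_R(G)$ be the number of them that equal $\langle 1\rangle$.
The following statement includes the description of the critical ideals of the path.
It was conjectured in~\cite[Conjecture 4.12]{CV} and proved over $\mathbb{Z}$ in~\cite[Corollary 3.9]{trees}.

\begin{Corollary}
A simple graph $G$ with $n\geq 2$ vertices has $\gamma_R(G)=n-1$ if and only if it is a path.
\end{Corollary}
\begin{proof}
The ideal $I_n(G,X)=\langle q_\emptyset\rangle$ is proper by~\eqref{lead}.
By Theorem~\ref{main}, $1\in I_{n-1}(G,X)$ exactly when some geodesic contains every vertex.
Since geodesics are induced, this happens exactly when $G$ is a path.
\end{proof}

The bounds of~\cite[Theorem 3.13]{CV} follow by evaluating the variables, as in the comparison with minimum rank in~\cite{AL}.
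Here we allow digraphs with multiple arcs, for which an off-diagonal entry $L_{u,v}$ is minus the number of arcs from $u$ to $v$.
Let $\alpha$ and $\omega$ be the largest sizes of a vertex set that induces a graph without edges and a simple complete graph, respectively.

\begin{Proposition}
If $G$ has $n$ vertices, then $\gamma_R(G)\leq 2(n-\alpha)$ and $\gamma_R(G)\leq 2(n-\omega)+1$.
\end{Proposition}
\begin{proof}
The image of $L$ under a homomorphism from $R[X]$ to a field has rank at least $\gamma_R(G)$.
Reduce $R$ modulo a maximal ideal.
Setting every $x_v=0$ produces an $\alpha\times\alpha$ submatrix of rank $0$,
and setting every $x_v=-1$ produces an $\omega\times\omega$ submatrix of rank $1$.
Each further row or column raises the rank by at most one.
\end{proof}

\subsection{Complete graphs}
For the complete graph $K_n$, a translation of the variables turns the first $n-1$ critical ideals into monomial ideals.
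This gives~\cite[Theorem 3.16]{CV}.

\begin{Proposition}
If $1\leq j\leq n-1$, then the products $\prod_{v\in S}(x_v+1)$ with $|S|=j-1$ are a minimal set of generators
of $I_j(K_n,X)$, and a reduced Gr\"obner basis for every monomial order.
\end{Proposition}
\begin{proof}
Let $y_v=x_v+1$ and $y_S=\prod_{v\in S}y_v$.
Then $L={\rm diag}(y_v)-J$, where $J$ is the all-ones matrix.
Expand a $j$-minor by linearity in its columns.
A summand that uses two columns of $J$ vanishes, so each summand is a multiple of some $y_S$ with $|S|=j-1$.
Conversely, given such an $S$, choose distinct $a,b\notin S$.
The minor with rows $S\cup\{a\}$ and columns $S\cup\{b\}$ is $\pm y_S$, as we see by subtracting row $a$ from the others.
Thus the $y_S$ generate the ideal, and they do so minimally because they are distinct monomials of equal degree in the $y_v$.

Every element of the ideal is a linear combination of monomials $y^{\bf e}$ involving at least $j-1$ variables.
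Their leading terms $x^{\bf e}$ are distinct, and each is divisible by some $\lt(y_S)$.
So the $y_S$ are a Gr\"obner basis.
It is reduced because their non-leading terms have degree less than $j-1$.
\end{proof}


\section{The cycle}\label{cycle}
Let $n\geq 3$ and let $v_1,\ldots,v_n$ be the vertices of $C_n$ in cyclic order, with indices taken modulo $n$.
We write $x_i$ for $x_{v_i}$ and $q_{i,j}$ for $q_{v_i,v_j}$.
By~\eqref{lead} the $q_{i,j}$ have leading coefficient $1$, so they agree with the polynomials of the same name in~\cite{CV}.

Two distinct vertices of $C_n$ are joined by exactly two paths.
For a graded order, therefore, a path with fewer than $n/2$ edges is a geodesic and a path with more than $n/2$ edges is not.
With this observation, Theorem~\ref{main} yields both~\cite[Theorem 4.20]{CV} and~\cite[Theorem 4.22]{CV}.

\begin{Theorem}\label{cyclebasis}
The following sets are reduced Gr\"obner bases of $I_{n-1}(C_n,X)$.
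\begin{description}
\item[(i)] For $n=2m+1$ and any graded order,
\[
B_1=\{q_{i,i+m}\,|\,1\leq i\leq n\}.
\]
\item[(ii)] For $n=2m$ and any graded lexicographic order whose two largest variables are $x_{m-1}\succ x_m$,
\[
B_0=\{q_{i,i+m}\,|\,0\leq i\leq m-1\}\cup\{q_{i+1,i+m}\,|\,0\leq i\leq m-2\}.
\]
\end{description}
\end{Theorem}
\begin{proof}
By Theorem~\ref{main}, it suffices to list the maximal geodesics.
Let $H_i$ be the path $v_iv_{i+1}\cdots v_{i+m}$.

(i) The maximal geodesics are $H_1,\ldots,H_n$.

(ii) For $0\leq i\leq m-1$, the two paths between $v_i$ and $v_{i+m}$ are $H_i$ and $H_{i+m}$.
The largest variable other than $x_i$ and $x_{i+m}$ is $x_{m-1}$ if $i\leq m-2$, and $x_m$ if $i=m-1$.
Its vertex is interior to $H_i$, so the geodesic is $H_{i+m}$.
These $m$ geodesics are maximal and give the first part of $B_0$.
Any other maximal geodesic has $m-1$ edges.
The path $v_{i+1}\cdots v_{i+m}$ is maximal exactly when neither of its extensions $H_i$ and $H_{i+1}$ is a geodesic,
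that is, when $0\leq i\leq m-2$ modulo $n$.
This gives the second part.
\end{proof}

\begin{Example}
Let $n=6$, with the graded lexicographic order in which $x_2\succ x_3\succ\cdots\succ x_6\succ x_1$.
The maximal geodesics and their cofactors, with the leading terms written first, are
\[
\begin{array}{l@{\qquad}l}
v_3v_4v_5v_6 & q_{3,6}=x_1x_2+x_4x_5-2,\\
v_4v_5v_6v_1 & q_{1,4}=x_2x_3+x_5x_6-2,\\
v_5v_6v_1v_2 & q_{2,5}=x_3x_4+x_1x_6-2,\\
v_1v_2v_3 & q_{1,3}=x_4x_5x_6+x_2-x_4-x_6,\\
v_2v_3v_4 & q_{2,4}=x_1x_5x_6+x_3-x_1-x_5.
\end{array}
\]
When we delete the end $v_4$ of the second geodesic, \eqref{step} becomes $x_4q_{1,4}-q_{1,5}=q_{1,3}$.
Here $\lt(q_{1,3})=x_4x_5x_6\prec x_2x_3x_4=\lt(q_{1,5})$, as in the proof of Claim~\ref{trim}.
\end{Example}

We end with the minimal generators of~\cite[Theorem 4.13]{CV}.
As in~\cite{CV}, generation comes from a three-term recurrence, although we do not need to solve it.
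For $S\subseteq V$, let $d(S)=\det L(C_n\setminus S,X)$.
By Lemma~\ref{paths},
\begin{equation}\label{three}
\begin{aligned}
q_{k-1,k+1}&=x_k+d(\{v_{k-1},v_k,v_{k+1}\}),\\
q_{k,k+2}&=x_{k+1}+d(\{v_k,v_{k+1},v_{k+2}\}),\\
q_{k,k+1}&=1+d(\{v_k,v_{k+1}\}).
\end{aligned}
\end{equation}

\begin{Theorem}
We have $I_i(C_n,X)=\langle 1\rangle$ for $1\leq i\leq n-2$.
Moreover, for every $k$, the three polynomials in~\eqref{three} are a minimal set of generators of $I_{n-1}(C_n,X)$.
\end{Theorem}
\begin{proof}
The submatrix of $L$ with rows $2,\ldots,n-1$ and columns $1,\ldots,n-2$ is triangular with $-1$ on its diagonal.
This proves the first assertion.

By~\eqref{laplace}, $q_{i,j-1}+q_{i,j+1}=x_jq_{i,j}$ for $i<j<i+n$.
So an ideal that contains two cyclically consecutive entries of a row of the matrix $(q_{i,j})$ contains the whole row.
The ideal generated by~\eqref{three} contains $q_{k,k+1},q_{k,k+2}$ and $q_{k+1,k-1},q_{k+1,k}$, and hence rows $k$ and $k+1$.
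By symmetry it contains columns $k$ and $k+1$, and hence every row.

For minimality, call the three polynomials $y,z,h$, in the order displayed, and let $A=R[X\setminus\{x_k,x_{k+1}\}]$.
Since $y-x_k$ and $z-x_{k+1}$ lie in $A$, the ring $R[X]=A[y,z]$ is a polynomial ring in $y$ and $z$ over $A$.
The element $h\in A$ is neither zero nor a unit, because it has positive degree and leading coefficient $1$.
Modulo any two of $y,z,h$ we get one of the rings $A$, $(A/hA)[y]$ and $(A/hA)[z]$, and in each of them the third element is nonzero.
\end{proof}


\begin{thebibliography}{9}

\bibitem{AL}
C. A. Alfaro and J. C.-H. Lin, Critical ideals, minimum rank and zero forcing,
\emph{Appl. Math. Comput.} 358 (2019), 305--313.

\bibitem{bergman}
G. M. Bergman, The diamond lemma for ring theory, \emph{Adv. Math.} 29 (1978), 178--218.

\bibitem{CV}
H. Corrales and C. E. Valencia, On the critical ideals of graphs,
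\emph{Linear Algebra Appl.} 439 (2013), 3870--3892; arXiv:1205.3105.

\bibitem{trees}
H. Corrales and C. E. Valencia, Critical ideals of trees, arXiv:1504.06239.

\bibitem{cox}
D. Cox, J. Little and D. O'Shea, \emph{Ideals, Varieties, and Algorithms}, 4th ed., Springer, 2015.

\bibitem{DK}
J. Deng and A. Kretschmer, Ideals of submaximal minors of sparse symmetric matrices, arXiv:2211.07020.

\bibitem{godsil}
C. D. Godsil, \emph{Algebraic Combinatorics}, Chapman and Hall, 1993.

\bibitem{JW}
B. Jones and M. West, Covariance decomposition in undirected Gaussian graphical models,
\emph{Biometrika} 92 (2005), 779--786.

\end{thebibliography}

\end{document}
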